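\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\N}{\mathbf N}
\newcommand*{\R}{\mathbf R}
\newcommand*{\Z}{\mathbf Z}
\newcommand*{\spin}{\ensuremath{\mathrm{Spin}^c}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Hypertrees for all Seifert surfaces]{Sutured Floer homology and hypertrees for all Seifert surfaces of homogeneous links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz, K\'alm\'an, and Rasmussen identified the support of the sutured Floer homology of a special alternating surface complement with a set of hypertrees. We show that if a link bounds an iterated Murasugi sum of special alternating surfaces and fiber surfaces, then for \emph{every} minimal genus Seifert surface of the link the support is the product of the corresponding sets of hypertrees. This covers all alternating, positive, and homogeneous links. For these links the $\spin$-graded Floer group is therefore independent of the minimal genus surface and its support is always convex, which answers two questions of those authors.
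\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the sutured Floer homology, with its $\spin$-grading, of the complement of every Seifert surface of a homogeneous link. Let $F$ be a Seifert surface of an oriented link $L\subset S^3$ and let $M_F$ be the complementary sutured manifold. Its sutured Floer homology \cite{sfh} splits into summands indexed by $\spin(M_F)$, an affine lattice over $H_1(M_F)$. We study the \emph{support}
\[S(F)=\{\,\mathfrak s\in\spin(M_F)\mid SFH(M_F,\mathfrak s)\ne0\,\}.\]
We say that $F$ has \emph{minimal genus} if it maximizes the Euler characteristic. For a knot, all such surfaces have the same total Floer group \cite{sfhdecomp}, but Altman \cite{altman} showed that their supports may differ.

The answer will be expressed through hypertrees, which are due to Postnikov \cite{post} and K\'alm\'an \cite{kalman}. Let $G$ be a $2$-connected plane bipartite graph, possibly with multiple edges, with color classes $E,V$ and set of regions $R$. Join each region to the elements of $E$ on its boundary. A vector $\mathbf f\in\N^R$ is a \emph{hypertree} of the hypergraph $(E,R)$ if the resulting graph on $E\cup R$ has a spanning tree of valence $\mathbf f(r)+1$ at each $r\in R$. The hypertrees form a set $Q_{(E,R)}$, and $Q_{(V,R)}$ is defined in the same way. The graph $G$ also determines a \emph{special alternating surface} $F_G$, with a disk for each vertex and a half-twisted band for each edge. All twists have the same handedness, which may be either one. Juh\'asz, K\'alm\'an, and Rasmussen \cite[Theorem 1.1]{jkr} proved that
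\begin{equation}\label{eq:jkr}
S(F_G)\cong Q_{(E,R)},\quad\text{and that $Q_{(E,R)}$ is a translate of $-Q_{(V,R)}$.}
\end{equation}

Seifert's algorithm, applied to a connected homogeneous diagram, gives an iterated Murasugi sum of disks and surfaces $F_G$, one for each block of the Seifert graph \cite{cromwell}. Alternating and positive diagrams are homogeneous. As observed in \cite{jkr}, the support of such a \emph{standard} surface is a product of sets of hypertrees. In particular it is \emph{convex}, meaning that it contains every lattice point of its convex hull.

For non-split, prime, special alternating links, all minimal genus surfaces are standard, by Hirasawa--Sakuma \cite{hisa} and Banks \cite{banks}. This fails for general alternating links \cite[Theorem 1.2]{hisa}. An unpublished result of Webb, reported in \cite{jkr}, says that the standard surfaces of an alternating link have isomorphic supports. The introduction of \cite{jkr} asks whether a non-standard surface of an alternating link can have different Floer homology, and whether one of a homogeneous link can have non-convex support. Our main result removes the restriction to standard surfaces, and it does so for a larger class of links.

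\begin{theorem}\label{thm:main}
Let $G_1,\dots,G_m$ be $2$-connected plane bipartite graphs, where $G_i$ has color classes $E_i,V_i$ and regions $R_i$. Suppose that $L$ bounds an iterated Murasugi sum of $F_{G_1},\dots,F_{G_m}$ and any number of fiber surfaces. Then every minimal genus Seifert surface $F$ of $L$ satisfies
\[S(F)\cong Q_{(E_1,R_1)}\times\dots\times Q_{(E_m,R_m)},\]
and $SFH(M_F,\mathfrak s)\cong\Z$ for each $\mathfrak s\in S(F)$.
\end{theorem}

For finite subsets of affine lattices, $Q\cong Q'$ means that $Q$ is carried to $Q'$ by an affine bijection between the sets of \emph{all} lattice points in their affine hulls. This relation preserves convexity. When the ambient lattices have equal rank, the bijection extends to them. That is the case for two minimal genus surfaces of the same link.

The summing disks in the theorem are arbitrary, so it also applies to the pseudo-alternating links of Mayland and Murasugi \cite{mm}. Its proof allows fiber summands to be removed as well as added. For homogeneous links, both questions above have a negative answer.

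\begin{corollary}\label{cor:homog}
Let $L$ be a homogeneous link, split or not. All minimal genus Seifert surfaces of $L$ have isomorphic $\spin$-graded sutured Floer homology. Its support is the product of the sets of hypertrees given by the blocks of any homogeneous diagram. All other Seifert surfaces have empty support. In particular, $S(F)$ is convex for every Seifert surface $F$ of $L$.
\end{corollary}

Thus a single Seifert surface with non-convex support shows that a link is not homogeneous. As a second application, we make exact for these links Juh\'asz's bound \cite{sfhseifert} on the number of disjoint Seifert surfaces in terms of the rank of Floer homology.

\begin{corollary}\label{cor:disjoint}
In the setting of Theorem \ref{thm:main}, let $k$ be the largest number of factors, each with more than one point, in a product decomposition of $S(F)$. Then the largest number of pairwise disjoint and non-parallel minimal genus Seifert surfaces of $L$ is $\max(k,1)$.
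\end{corollary}

The proof does not classify the surfaces. By Scharlemann--Thompson \cite{st} and Kakimizu \cite{kakimizu}, it is enough to compare two disjoint ones. These cut the link exterior into two pieces, and the two surface complements are the two ways of stacking the pieces. Each support is a Minkowski sum of the supports of the pieces, but the relative position of the summands changes. This is the source of Altman's examples. We use Edmonds' intersection theorem to show that, for hypertrees, the summands are factors of a product. We then show that they have zero linking numbers with each other in $S^3$, and that this keeps them in product position after restacking.

Agol and Zhang \cite{az} proved a related invariance for the guts of a maximal family of disjoint norm-minimizing surfaces. We do not use their theorem, which by itself does not control the relative position of the summands. Kim, Miller, and Yoo \cite{kmy} also pass through disjoint surfaces, in order to compare Seifert surfaces of alternating links in the four-ball. K\'alm\'an and Mathews \cite{kmat} gave \eqref{eq:jkr} a contact geometric interpretation.

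Section \ref{sec:hyp} contains two combinatorial lemmas, and section \ref{sec:sfh} the topological tools. We prove Theorem \ref{thm:main} and its corollaries in section \ref{sec:main} and work through three examples in section \ref{sec:ex}.

\section{Sums of hypertree polytopes}\label{sec:hyp}

Identify a finite set $R$ with the standard basis of $\Z^R$ and call the vectors $r-r'$, for $r\ne r'$, \emph{roots}. A \emph{base polytope} is a lattice polytope in $\R^R$ whose edges are parallel to roots. These are exactly the base polytopes of integer-valued submodular functions \cite{fujishige}. Negatives, lattice translates, and Minkowski sums of base polytopes are base polytopes.

\begin{theorem}[Edmonds \cite{edmonds}]\label{thm:edmonds}
If two base polytopes in $\R^R$ meet, then their intersection is a lattice polytope.
\end{theorem}

For a hypergraph $(V,R)$ and $X\subset R$, let $W(X)\subset\R^V$ be spanned by the differences $v-v'$, where $v$ and $v'$ lie in a common hyperedge of $X$. By \cite[Theorem 3.4]{kalman} (see also \cite[section 2]{jkr}), the hypertrees are the lattice points in the base polytope of the submodular function $\dim W$. In particular,
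\begin{equation}\label{eq:rank}
\max\{\,\mathbf f(X)\mid\mathbf f\in Q_{(V,R)}\,\}=\dim W(X),\quad\text{where }\mathbf f(X)=\sum_{r\in X}\mathbf f(r).
\end{equation}

For a finite non-empty subset $Q$ of a free abelian group, let $N(Q)$ be the subgroup generated by $Q-Q$, and let $U(Q)=N(Q)\otimes\R$ be its \emph{span}.

\begin{Def}
We call $Q$ a \emph{base set} if some injective homomorphism $N(Q)\to\Z^R$ takes a translate of $Q$ onto the set of lattice points of a base polytope. An \emph{atom} is a base set with more than one element such that the edge directions of $\conv Q$ cannot be divided into two non-empty classes with linearly independent spans.
\end{Def}

An atom $Q$ is always regarded as a subset of a translate of the lattice $N(Q)$. A Minkowski sum of atoms with independent spans is a base set, since a product of base polytopes is a base polytope.

A base set may decompose in unwanted ways, as in $\{0,1,2,3\}=\{0,1\}+\{0,2\}$. The hypothesis of the next lemma, which will be supplied by topology, excludes this.

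\begin{lemma}\label{lem:split}
Let $Q=Q_1+\dots+Q_k$ be a sum of atoms with independent spans in a free abelian group $H$. Suppose that $Q=Q_A+Q_B$, and that there are subgroups $\Lambda_A\supset N(Q_A)$ and $\Lambda_B\supset N(Q_B)$ such that $Q_A$ injects into $H/\Lambda_B$ and $Q_B$ injects into $H/\Lambda_A$. Then for some $I\subset\{1,\dots,k\}$ we have, up to translation,
\[Q_A=\sum_{i\in I}Q_i\quad\text{and}\quad Q_B=\sum_{i\notin I}Q_i.\]
\end{lemma}

\begin{proof}
Translate $Q_A$ and $Q_B$ so that both contain $0$. Then all three sets lie in $N(Q)$, and we intersect $\Lambda_A$ and $\Lambda_B$ with this group. We may now assume that everything lies in $\Z^R$ and that $Q=P\cap\Z^R$ for a base polytope $P$. Write $P_A,P_B$ for the convex hulls and $U_A,U_B$ for the spans of $Q_A,Q_B$, so that $P=P_A+P_B$.

Any edge $e_A$ of $P_A$ is a summand of an edge $e=e_A+e_B$ of $P$, where $e_B$ is a face of $P_B$. So $e_A$ is parallel to a root $x$. Let $a$ and $b$ be the first points of $e_A$ and $e_B$ in the direction $x$. The lattice point $a+b+x$ of $e$ is the sum of a point of $Q_A\cap e_A$ and a point of $Q_B\cap e_B$. Hence $a+x\in Q_A$ or $b+x\in Q_B$. In the second case $x\in\Lambda_B$, and the two ends of $e_A$ agree in $H/\Lambda_B$, contrary to the hypothesis. Thus $x\in\Lambda_A$.

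It follows that $P_A$ is a base polytope and that $U_A$ is spanned by roots lying in $\Lambda_A$. A subgroup generated by roots contains all lattice points of its span. Therefore $U_A\cap\Z^R\subset\Lambda_A$. The same statements hold for $B$.

Suppose that $U_A\cap U_B\ne0$. The base polytopes $P_A-P_A$ and $P_B-P_B$ are neighborhoods of $0$ in $U_A$ and $U_B$, so their intersection has positive dimension. By Theorem \ref{thm:edmonds} it contains a lattice point $z\ne0$, and $z\in\Lambda_A\cap\Lambda_B$. Since $z\in P-P$, the polytopes $P$ and $P+z$ meet, and so they share a lattice point. Hence
\[z=(a+b)-(a'+b')\quad\text{for some }a,a'\in Q_A\text{ and }b,b'\in Q_B.\]
Reducing modulo $\Lambda_A$ gives $b=b'$, and reducing modulo $\Lambda_B$ gives $a=a'$. This contradicts $z\ne0$.

We conclude that $U(Q)=U_A\oplus U_B$. Each edge of $P$ is parallel to $U_A$ or to $U_B$. The edge directions of $\conv Q_i$ occur among those of $P$, so by the definition of an atom, $U(Q_i)$ lies in $U_A$ or in $U_B$. Projecting $Q$ to these two subspaces completes the proof.
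\end{proof}

Let $G$ be a $2$-connected plane bipartite graph; by convention it has at least two edges. Call an edge $\varepsilon$ \emph{splitting} if both of its ends lie on a region that is not adjacent to $\varepsilon$.

\begin{lemma}\label{lem:atom}
If $G$ has no splitting edge and is not a cycle of length two, then $Q_{(E,R)}$ is an atom, and $N(Q_{(E,R)})$ consists of all vectors of $\Z^R$ with coordinate sum zero.
\end{lemma}

\begin{proof}
Every region is bounded by a cycle. If $\varepsilon$ and $\varepsilon'$ were parallel edges, both regions adjacent to $\varepsilon'$ would be adjacent to $\varepsilon$. Both would then be bigons, and $G$ would be $\varepsilon\cup\varepsilon'$. So $G$ is simple. If $|R|=2$, then $G$ is a cycle of length $2p\ge4$ and $Q_{(E,R)}=\{\,(j,p-1-j)\mid0\le j<p\,\}$, as required.

Let $|R|\ge3$. Define a graph $\Gamma$ on $R$ by joining $r$ to $r'$ when $r-r'$ is parallel to an edge of $\conv Q_{(E,R)}$. By \eqref{eq:jkr}, we get the same graph from $Q_{(V,R)}$. It suffices to show that $\Gamma$ is $2$-connected. Indeed, the roots of a connected graph generate the lattice in question. Moreover, if the edges of a $2$-connected graph are divided into two non-empty classes, some cycle meets both, and it yields a non-zero vector common to the two spans.

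Suppose then that $R-\{r_0\}=X_1\sqcup X_2$, where $X_1,X_2$ are non-empty and not joined in $\Gamma$. Let $\mathbf f$ be a vertex of $\conv Q_{(V,R)}$ that maximizes $\mathbf f(X_1\cup X_2)$. An edge at $\mathbf f$ that increased $\mathbf f(X_1)$ would have direction $r-r_0$ with $r\in X_1$, so it would also increase $\mathbf f(X_1\cup X_2)$. Hence $\mathbf f$ maximizes $\mathbf f(X_1)$, and likewise $\mathbf f(X_2)$. Now \eqref{eq:rank} gives
\[W(X_1)\cap W(X_2)=0.\]

Let $u\in E$ lie on a region from $X_1$ and on one from $X_2$. We claim that it lies on $r_0$. List its neighbors $v_1,\dots,v_n$ in cyclic order. They are distinct, and the region $\rho_i$ between $uv_i$ and $uv_{i+1}$ contains $v_i$ and $v_{i+1}$. If no $\rho_i$ is $r_0$, then
\[\sum_{\rho_i\in X_1}(v_i-v_{i+1})=-\sum_{\rho_i\in X_2}(v_i-v_{i+1})\]
is a non-zero element of $W(X_1)\cap W(X_2)$. This proves the claim. Exchanging $E$ and $V$ proves it for $u\in V$.

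The regions other than $r_0$ tile a disk, so some edge of $G$ is adjacent to a region from $X_1$ and to one from $X_2$. Both of its ends lie on $r_0$. It is thus a splitting edge, a contradiction.
\end{proof}

\section{Torsion and linking numbers}\label{sec:sfh}

Call a Seifert surface $F$ \emph{non-singular} if it is connected and its Seifert matrix has non-zero determinant. The Alexander polynomial of $L=\partial F$ is then non-zero and of breadth $b_1(F)$. Consequently $L$ is non-split, all its Seifert surfaces are connected, and those of minimal genus are exactly the non-singular ones. We treat them as properly embedded surfaces in the link exterior.

Fix a non-singular $F$, and put $M=M_F$ and $H=H_1(M)$. We picture $R_-$ as the bottom of $M$ and $R_+$ as its top. A \emph{level} of $M$ is a minimal genus Seifert surface of $L$ disjoint from $F$. It is incompressible, and it divides $M$ into a lower and an upper part, both connected. A \emph{layer} is the part of $M$ between two disjoint levels, where we also allow $R_-$ and $R_+$ as its bottom and top. Layers are taut balanced sutured manifolds.

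Let $A$ be a layer and $\Sigma$ its bottom or top. As $A\subset S^3$ has connected boundary of genus $b_1(\Sigma)$, the group $H_1(A)$ is free of that rank and $H_2(A)=0$. The injective push-off map $H_1(\Sigma)\to H_1(S^3-\Sigma)$ factors through $H_1(A)$. Thus $H_*(A,\Sigma;\R)=0$. It follows that the first homology groups of all levels and layers are subgroups of finite index in $H$. By duality, the two groups $H_1(A)/H_1(R_\pm(A))$ have the same order, which we denote by $d(A)$.

Let $\tau(A)\in\Z[H_1(A)]$ be the torsion of the pair $(A,R_-(A))$. It is defined up to units, and $\doteq$ will denote equality up to units. For a finite set $Q\subset H$, write $[Q]\in\Z[H]$ for the sum of its elements in the group ring.

\begin{proposition}\label{pro:facts}
Let $A$ be a layer.
\begin{enumerate}[(a)]
\item The $\spin$-graded Euler characteristic of $SFH(A)$ is $\tau(A)$. The torsion of $(A,R_+(A))$ is obtained from it by inverting the group elements.
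\item In the group ring of either quotient $H_1(A)/H_1(R_\pm(A))$, the image of $\tau(A)$ is, up to sign, the sum of all group elements.
\item If a level cuts a layer into $A$ and $B$, then $\tau(A\cup B)\doteq\tau(A)\tau(B)$, and $SFH(A\cup B)\cong SFH(A)\otimes SFH(B)$ over any field.
\end{enumerate}
\end{proposition}

Parts (a) and (b) are due to Friedl, Juh\'asz, and Rasmussen \cite[Theorem 1 and Propositions 2.14, 5]{decat}; the statement for $R_+$ in (b) follows from that for $R_-$ and (a). Part (c) is the multiplicativity of torsion together with the horizontal decomposition formula of Ni \cite{ni} and Juh\'asz \cite[Proposition 8.6]{sfhdecomp}.

Over any field, $\dim SFH(A)$ is at least the sum of the absolute values of the coefficients of $\tau(A)$, which is at least $d(A)$. We call $A$ an \emph{$L$-space} if $\dim SFH(A)=d(A)$ over every field. In that case $\tau(A)\doteq[S(A)]$ for a set $S(A)$ that maps bijectively to both quotients in (b). By the universal coefficient theorem, the integral Floer group is then $\Z$ at each point of $S(A)$ and zero elsewhere. By (c), the layer $A\cup B$ is an $L$-space if and only if $A$ and $B$ are, and then $S(A\cup B)=S(A)+S(B)$ up to translation. We abbreviate $U(S(A))$ to $U(A)$.

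For $x,y\in H\otimes\R$, choose a level $\Sigma$ and represent $x$ by a cycle below $\Sigma$ and $y$ by a cycle above it. Let $\theta(x,y)$ be the linking number of the two cycles. It does not depend on the cycles, because both parts of $M$ have real first homology $H\otimes\R$. It does not depend on $\Sigma$, because the cycles may be taken next to $R_-$ and $R_+$. So $\theta$ is the Seifert form of every level, and
\[\omega(x,y)=\theta(x,y)-\theta(y,x)\]
is, up to sign, the intersection form of every level. By Alexander duality,
\begin{equation}\label{eq:dual}
\theta\colon H_1(R_-)\times H\to\Z\quad\text{is a perfect pairing.}
\end{equation}

\begin{Def}
An $L$-space layer is \emph{unlinked} if, whenever a level cuts it into a lower layer $A$ and an upper layer $B$, we have $\theta(U(A),U(B))=0$.
\end{Def}

This condition concerns linking numbers between cycles in $A$ and cycles in $B$. It therefore depends only on the layer as a sutured submanifold of $S^3$, and not on the surface complement in which we view it. Every layer contained in an unlinked layer is unlinked.

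The surfaces in the next lemma come from the cut-and-paste construction of \cite{st,kakimizu}. What we need in addition is the orthogonality.

\begin{lemma}\label{lem:cut}
Let $M$ be an $L$-space with levels $\Sigma$ and $\Sigma'$. After an isotopy of $\Sigma$, there is a level $\Sigma_\wedge$ below both such that the layers $C$ and $C'$ between $\Sigma_\wedge$ and $\Sigma$, respectively $\Sigma'$, satisfy
\[\omega(U(C),U(C'))=0.\]
There is also a level $\Sigma_\vee$ above both with the same property.
\end{lemma}

\begin{proof}
The levels are incompressible and $M$ is irreducible. We may thus arrange that $\Sigma$ and $\Sigma'$ have disjoint boundaries and meet transversely in curves that bound a disk in neither. Let $Y$ and $Y'$ be the closed parts of $M$ below them. Let $Z_\wedge$ and $Z_\vee$ be the frontiers of $Y\cap Y'$ and $Y\cup Y'$. Then
\[\chi(Z_\wedge)+\chi(Z_\vee)=2\chi(F),\]
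and neither surface has a sphere component. Deleting closed components leaves two Seifert surfaces $\Sigma_\wedge$ and $\Sigma_\vee$ of $L$, and does not decrease the Euler characteristic. Hence both are levels.

The complement of $Y\cap Y'$ is the union of two connected sets containing $R_+$. It misses $\Sigma_\wedge$, so it lies above $\Sigma_\wedge$. Therefore the closed part $Y_\wedge$ below $\Sigma_\wedge$ is contained in $Y\cap Y'$. A small downward push of $\Sigma_\wedge$ gives the level of the statement, and $\tau(C)$ is the torsion of the pair $(Y,Y_\wedge)$.

Before the push, $\Sigma_\wedge$ is the union of the subsurfaces $T=\Sigma_\wedge\cap\Sigma$ and $T'=\Sigma_\wedge\cap\Sigma'$, whose interiors are disjoint. Let $D$ be the closure of $Y-Y_\wedge$, so that $D\cap Y_\wedge=T'$. By excision,
\[H_*(D,T';\R)=H_*(Y,Y_\wedge;\R)=0.\]
Hence the image $H_D$ of $H_1(D)\to H$ spans the same real subspace as the image of $H_1(T')$.

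The relative cells of $(Y,Y_\wedge)$ are those of $(D,T')$. Lift them to the maximal abelian cover of $M$, using one component of the preimage of each component of $D$. The boundary matrices then have entries in $\Z[H_D]$. So, up to a unit, $\tau(C)$ is a quotient of two elements of $\Z[H_D]$. Since $\Z[H]$ is a domain, it follows that $S(C)$ lies in a single coset of $H_D$. Thus every element of $U(C)$ is represented by a cycle in $T'$. In the same way, every element of $U(C')$ is represented by a cycle in $T$. Such cycles have intersection number zero in $\Sigma_\wedge$.

The statement for $\Sigma_\vee$ follows by exchanging top and bottom. By Proposition \ref{pro:facts}(a), this does not change the span of any layer.
\end{proof}

We finish this section with Murasugi sums. The level below is the familiar dual surface of the sum; compare \cite{kakimizu2}.

\begin{lemma}\label{lem:murasugi}
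A Murasugi sum $F$ of $F_1$ and $F_2$ is non-singular if and only if $F_1$ and $F_2$ are. In that case, after possibly exchanging the indices, some level cuts $M_F$ into a lower layer $A_1$ and an upper layer $A_2$ with the following properties.
\begin{enumerate}[(a)]
\item There are inclusions $H_1(M_{F_i})\subset H_1(A_i)$ that preserve $\theta$, and
\[\theta(H_1(M_{F_1}),H_1(M_{F_2}))=0.\]
\item We have $\tau(A_i)\doteq\tau(M_{F_i})$.
\item The layer $A_i$ is an unlinked $L$-space if and only if $M_{F_i}$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
The Seifert matrix of $F$ is block triangular, with those of $F_1$ and $F_2$ on the diagonal. This gives the first claim.

Let the summing sphere bound the balls $B_1\supset F_1$ and $B_2\supset F_2$. Let $P=F_1\cap F_2$ be the summing polygon, $P'$ its complementary disk in the sphere, and $T_i$ the closure of $F_i-P$. Choose the indices so that the side of $P$ facing $B_1$ belongs to $R_-$. Push the surface $T_1\cup P'\cup T_2$ off $F$, moving $T_1$ to the side $R_+$ and $T_2$ to the side $R_-$. The result is a level.

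Its lower layer is $A_1=M_1\cup(T_2\times[0,1])$, where $M_1$ is $B_1$ with a neighborhood of $F_1$ removed. The two pieces meet in the product disks $(T_2\cap P)\times[0,1]$. Pushing $P'$ across $B_2$ is an ambient isotopy from $M_1$ to $M_{F_1}$. Symmetrically, $A_2=M_2\cup(T_1\times[0,1])$ with $M_2\subset B_2$ isotopic to $M_{F_2}$.

The bottom of $M_i$ lies in the bottom of $A_i$, so $H_1(M_i)\to H_1(A_i)$ preserves $\theta$. It is injective because $\theta$ is non-degenerate. Cycles inside $B_1$ do not link cycles inside $B_2$. This proves (a). Part (b) follows by collapsing the product onto its bottom and the product disks. Decomposing along product disks preserves $SFH$ \cite[Lemma 9.13]{sfh}, so $A_i$ is an $L$-space if and only if $M_i$ is.

Every level of $M_1$ extends to a level in $A_1$ by adding $T_2\times\{1/2\}$. Conversely, a level in $A_1$ is incompressible, so it can be isotoped to meet each product disk in one horizontal arc. Its part in $T_2\times[0,1]$ is then incompressible with boundary $\partial T_2\times\{1/2\}$, and hence is isotopic to $T_2\times\{1/2\}$ by \cite[section 3]{wald}. The remaining part has Euler characteristic $\chi(F_1)$, so it is a level of $M_1$. As in (b), extending a level does not change the torsion on either side of it. So $A_1$ is unlinked if and only if $M_1$ is. The same argument applies to $A_2$.
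\end{proof}

\section{The main result}\label{sec:main}

We will prove that the following structure passes from one Seifert surface to another.

\begin{Def}\label{def:fact}
Let $F$ be non-singular and $M_F$ an $L$-space. A \emph{factorization} of $F$ is an ordered list of atoms $Q_1,\dots,Q_k\subset H$, possibly empty, such that with $N_i=N(Q_i)$,
\begin{enumerate}[(i)]
\item $\tau(M_F)\doteq[Q_1]\cdots[Q_k]$;
\item $\theta(N_i,N_j)=0$ for $i<j$;
\item the determinant of $\theta$ on the lattice $N_i$ is $\pm1/|Q_i|$.
\end{enumerate}
We call the factorization \emph{unlinked} if $M_F$ is unlinked.
\end{Def}

We always translate the atoms so that $Q_i\subset N_i$.

\begin{lemma}\label{lem:product}
Let $Q_1,\dots,Q_k$ be a factorization of $F$.
\begin{enumerate}[(a)]
\item The sum of the $N_i$ is direct, and it is a direct summand of $H$. Hence $S(F)\cong Q_1\times\dots\times Q_k$.
\item For each level $\Sigma$ there is a set $I(\Sigma)$ such that the layer below $\Sigma$ has torsion $\prod_{i\in I(\Sigma)}[Q_i]$. If $\Sigma$ is below $\Sigma'$, then $I(\Sigma)\subset I(\Sigma')$, and the layer between them has torsion $\prod_{i\in I(\Sigma')-I(\Sigma)}[Q_i]$.
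\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=d(M_F)=\prod|Q_i|$. The pull-back of $\theta$ to the external direct sum $N=\bigoplus N_i$ is block triangular, with determinant $\pm1/d$. So $N$ injects into $H$.

Let $\Lambda=H_1(R_-)$. The set $S(F)=\sum Q_i\subset N$ maps onto $H/\Lambda$, so $N\cap\Lambda$ has index $d$ in $N$. The pairing $\theta\colon(N\cap\Lambda)\times N\to\Z$ therefore has determinant $\pm1$. Thus every homomorphism $N\to\Z$ has the form $\theta(\lambda,\cdot)$ with $\lambda\in\Lambda$, and so extends to $H$ by \eqref{eq:dual}. This proves (a).

Let $\Sigma$ cut $M_F$ into a lower layer $A$ and an upper layer $B$. Then $S(F)=S(A)+S(B)$ up to translation. By excision, $H/H_1(B)\cong H_1(A)/H_1(\Sigma)$, and $S(A)$ injects into this group. Likewise, $S(B)$ injects into $H/H_1(A)$. Lemma \ref{lem:split}, with $\Lambda_A=H_1(A)$ and $\Lambda_B=H_1(B)$, provides $I(\Sigma)$. If $\Sigma$ is below $\Sigma'$, the span of the layer below $\Sigma$ is contained in that of the layer below $\Sigma'$, so $I(\Sigma)\subset I(\Sigma')$. The last claim follows by cancellation in $\Z[H]$.
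\end{proof}

In the situation of (b), we say that the layer between $\Sigma$ and $\Sigma'$ \emph{carries} the atoms indexed by $I(\Sigma')-I(\Sigma)$.

\begin{lemma}\label{lem:stack}
Let $Q_1,\dots,Q_k$ be a factorization of $F$, and let $\Sigma_0$ be a level for which $I(\Sigma_0)$ is an initial segment of $\{1,\dots,k\}$. If the layers below and above $\Sigma_0$ are unlinked, then so is $M_F$.
\end{lemma}

\begin{proof}
Take a level $\Sigma$ and indices $a\in I(\Sigma)$ and $b\notin I(\Sigma)$. We must show that $\theta(N_a,N_b)=0$. By (ii) we may assume that $b<a$. Then $\theta(N_b,N_a)=0$, so it is also enough to show that $\omega(N_a,N_b)=0$. Apply Lemma \ref{lem:cut} to $\Sigma$ and $\Sigma_0$. Note that $b\notin I(\Sigma_\wedge)$ and $a\in I(\Sigma_\vee)$.

Suppose first that $b\in I(\Sigma_0)$. If $a\in I(\Sigma_\wedge)$, then $\Sigma_\wedge$ cuts the unlinked layer below $\Sigma_0$ into a lower part carrying $Q_a$ and an upper part carrying $Q_b$. So $\theta(N_a,N_b)=0$. If $a\notin I(\Sigma_\wedge)$, then the layer between $\Sigma_\wedge$ and $\Sigma$ carries $Q_a$, and the layer between $\Sigma_\wedge$ and $\Sigma_0$ carries $Q_b$. So $\omega(N_a,N_b)=0$.

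Suppose next that $b\notin I(\Sigma_0)$. As $b<a$, also $a\notin I(\Sigma_0)$. If $b\notin I(\Sigma_\vee)$, then $\Sigma_\vee$ cuts the unlinked layer above $\Sigma_0$ into a lower part carrying $Q_a$ and an upper part carrying $Q_b$. So $\theta(N_a,N_b)=0$. If $b\in I(\Sigma_\vee)$, then the layer between $\Sigma$ and $\Sigma_\vee$ carries $Q_b$, and the layer between $\Sigma_0$ and $\Sigma_\vee$ carries $Q_a$. So $\omega(N_a,N_b)=0$.
\end{proof}

The next proposition is the central step. Its linear algebra is that of a mutation in the theory of helices \cite{gr}.

\begin{proposition}\label{pro:exchange}
If $F$ has an unlinked factorization, then every minimal genus Seifert surface $F'$ of $\partial F$ has one whose atoms are the same up to isomorphism and order.
\end{proposition}

\begin{proof}
Any two minimal genus Seifert surfaces of a non-split link are joined by a finite sequence of such surfaces in which consecutive terms are disjoint up to isotopy \cite{kakimizu}. So we may assume that $F'$ is a level of $M_F$. Let $A$ be the layer below it and $B$ the layer above it. Both are unlinked $L$-spaces. In $M_{F'}$ the surface $F$ is a level, with $B$ below it and $A$ above it. In particular $M_{F'}$ is an $L$-space.

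Write $\theta'$ for the form of $M_{F'}$, and let $\alpha$ and $\beta$ be the inclusions of $H_1(A)$ and $H_1(B)$ in $H_1(M_{F'})$. On $H_1(A)$, both $\theta$ and $\theta'$ can be computed from a level inside $A$. So $\alpha$ carries $\theta$ to $\theta'$, and the same holds for $\beta$. For $x\in H_1(A)$ and $y\in H_1(B)$, the symmetry of linking numbers gives
\begin{equation}\label{eq:swap}
\theta'(\beta y,\alpha x)=\lk(y,x)=\theta(x,y).
\end{equation}

Let $Q_1,\dots,Q_k$ be the given factorization and $I=I(F')$. By Lemma \ref{lem:product}, we have $N_i\subset H_1(A)$ for $i\in I$ and $N_j\subset H_1(B)$ for $j\notin I$. List first the atoms $\beta Q_j$ for $j\notin I$, and then the atoms $\alpha Q_i$ for $i\in I$, keeping the old order within each group. This list satisfies (i) by Proposition \ref{pro:facts}(c). Condition (iii), and condition (ii) within each group, hold because $\alpha$ and $\beta$ preserve the forms. Between the groups, \eqref{eq:swap} gives
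\[\theta'(\beta N_j,\alpha N_i)=\theta(N_i,N_j)=0,\]
because $M_F$ is unlinked. So we have a factorization of $F'$. The atoms below the level $F$ form an initial segment, and Lemma \ref{lem:stack} shows that $M_{F'}$ is unlinked.
\end{proof}

\begin{proposition}\label{pro:sum}
A Murasugi sum $F$ of $F_1$ and $F_2$ has an unlinked factorization if and only if $F_1$ and $F_2$ do. The atoms of $F$ may be taken to be those of $F_1$ together with those of $F_2$.
\end{proposition}

\begin{proof}
We use the layers $A_1$ and $A_2$ of Lemma \ref{lem:murasugi}. Given unlinked factorizations of the summands, list the atoms of $F_1$ before those of $F_2$. That lemma shows that this is a factorization of $F$, and that $A_1$ and $A_2$ are unlinked. By Lemma \ref{lem:stack}, so is $M_F$.

Conversely, given an unlinked factorization of $F$, the layers $A_1$ and $A_2$ are unlinked $L$-spaces. By Lemma \ref{lem:murasugi}, the atoms carried by $A_i$ lie in $H_1(M_{F_i})$ and form an unlinked factorization of $F_i$.
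\end{proof}

The complement of a fiber surface is a product, so the empty list is an unlinked factorization of it. By Proposition \ref{pro:sum}, adding or removing a fiber summand preserves unlinked factorizations and their atoms.

\begin{proposition}\label{pro:special}
Every special alternating surface $F_G$ has an unlinked factorization.
\end{proposition}

\begin{proof}
We induct on the number of edges. If $G$ is a cycle of length two, then $F_G$ is a Hopf band, which is a fiber surface.

Suppose that $G$ has a splitting edge $\varepsilon$. Complete it to a simple closed curve by an arc in a region not adjacent to $\varepsilon$. The curve divides $G$ into two $2$-connected graphs $G'$ and $G''$, each with fewer edges, whose intersection is $\varepsilon$. Undo the half twist of the band over $\varepsilon$ by turning each of its ends through a right angle. The band now lies in a sphere that meets the plane of $G$ perpendicularly along the curve, and the remaining parts of $F_{G'}$ and $F_{G''}$ lie on opposite sides of this sphere. So $F_G$ is a plumbing of $F_{G'}$ and $F_{G''}$, and Proposition \ref{pro:sum} applies.

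In the remaining case we use \eqref{eq:jkr}. By \cite[Corollary 6.11]{decat}, the non-zero Floer groups of $M_{F_G}$ are copies of $\Z$ in a single $\Z/2\Z$-grading. Their total Euler characteristic is, up to sign, the determinant of the Seifert matrix. So $F_G$ is non-singular and $M_{F_G}$ is an $L$-space. By \eqref{eq:jkr} and Lemma \ref{lem:atom}, the set $Q=S(F_G)$ is an atom with $N(Q)=H$. By \eqref{eq:dual}, the determinant of $\theta$ on $H$ is $\pm1/|Q|$. Hence $Q$ alone is a factorization. It is unlinked, since by Lemma \ref{lem:product} each level has a layer with zero span on one of its sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $F_{G_i}$ has an unlinked factorization by Proposition \ref{pro:special}. The product of its atoms is isomorphic to $Q_{(E_i,R_i)}$, by Lemma \ref{lem:product} and \eqref{eq:jkr}. By Proposition \ref{pro:sum}, the given Murasugi sum has an unlinked factorization consisting of all these atoms. By Proposition \ref{pro:exchange}, so does $F$. Thus $M_F$ is an $L$-space, which determines the groups, and Lemma \ref{lem:product} determines the support.
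\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homog}]
Let $L_1,\dots,L_s$ be the links given by the connected components of a homogeneous diagram of $L$. By \cite{cromwell}, Theorem \ref{thm:main} applies to each of them. They bound non-singular surfaces, so they are the non-split parts of $L$.

Write a Seifert surface $F$ of $L$ as a distant union of surfaces $F^j$ with irreducible complements. By the connected sum formula \cite[Proposition 9.15]{sfh}, in the graded form given in \cite[section 1]{jkr}, the Floer homology of $M_F$ is computed from the tensor product of the complexes of the $M_{F^j}$, with an extra factor $\Z^2$ for each sum. An irreducible balanced sutured manifold with non-zero $SFH$ is taut \cite[Proposition 9.18]{sfh}, and a Seifert surface with taut complement has minimal genus \cite{gabai}.

So if $S(F)\ne\varnothing$, or if $F$ has minimal genus, then each $F^j$ has minimal genus and is incompressible. Each $\partial F^j$ is then non-split, since otherwise an innermost disk argument would produce a splitting sphere disjoint from $F^j$. Hence the $F^j$ are minimal genus surfaces of $L_1,\dots,L_s$, and in either case $F$ has minimal genus. By Theorem \ref{thm:main}, the support $S(F)$ is the stated product, and the group at each of its points is $\Z^{2^{s-1}}$. Finally, sets of hypertrees are convex, and so are their products.
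\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disjoint}]
In any product decomposition of $S(F)$, each edge of the convex hull is parallel to one of the factors. Hence each atom is parallel to one factor, and $k$ is the number of atoms.

Suppose that $n\ge2$ disjoint, non-parallel minimal genus surfaces are given. Cutting along one of them, we get a surface complement divided into $n$ layers, none of which is a product. A taut balanced sutured manifold with $SFH\cong\Z$ is a product \cite[Theorem 9.7]{sfhdecomp}. So each layer carries an atom, and $n\le k$.

For the converse, let $k\ge2$. By the proof of Proposition \ref{pro:special}, $L$ bounds an iterated Murasugi sum $F_0$ of surfaces with at most one atom each. In the proof of Lemma \ref{lem:murasugi}, disjoint levels of $M_i$ extend to disjoint levels in $A_i$. By induction, some disjoint levels cut $M_{F_0}$ into layers carrying at most one atom each. Keep $k-1$ of these levels, chosen so that each layer carries exactly one atom. Together with $F_0$ they form $k$ disjoint surfaces. No two are parallel, since every region between two of them has $d>1$.
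\end{proof}

\section{Sample calculations}\label{sec:ex}

\begin{example}\label{ex:theta}
Let $G$ consist of two vertices joined by paths of lengths $1$, $3$, and $5$. Let $r_1$ and $r_2$ be the regions of lengths $4$ and $6$, and let $r_0$ be the third one. Written as monomials, the six hypertrees sum to
\[(r_0+r_1)(r_0^2+r_0r_2+r_2^2).\]
The path of length one is a splitting edge, and $F=F_G$ is a plumbing of annuli with two and three full twists. For suitable orientations and handedness, the atoms are $\{0,x_1\}$ and $\{0,x_2,2x_2\}$, where $x_1,x_2$ is a basis of $H$ in which
\[\theta=\begin{pmatrix}2&0\\-1&3\end{pmatrix}^{-1}=\begin{pmatrix}1/2&0\\1/6&1/3\end{pmatrix}.\]

Let $F'$ be the level between the two atoms. Extend the maps $\alpha$ and $\beta$ of Proposition \ref{pro:exchange} over $\R$, and identify $H_1(M_{F'};\R)$ with $H\otimes\R$ by $\beta$. Then \eqref{eq:swap} reads $\theta(y,\alpha x)=\theta(x,y)$, which gives $\alpha x_1=x_1-\frac12x_2$. Hence
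\[S(F')=\{0,x_2,2x_2\}+\{0,x_1-\tfrac12x_2\}.\]
One atom has been sheared relative to the other. However, $\theta(x_2,x_1-\frac12x_2)=0$, and Lemma \ref{lem:product} shows that these two vectors form a basis of $H_1(M_{F'})$. So $S(F')$ is again a full $3\times2$ rectangle of lattice points.
\end{example}

\begin{example}
The shape of one support does not suffice for the conclusion of Proposition \ref{pro:exchange}. The knot $K_{-1}$ of \cite[section 3]{altman} has two disjoint non-singular Seifert surfaces, whose complements have torsions
\[(1+b)(1+x+x^2)\quad\text{and}\quad(1+b)(1+u^2+u^4).\]
Here $b,x$ and $b,u$ are bases of the respective homology groups. The first polynomial describes the set of hypertrees of Example \ref{ex:theta}, while the second describes a set that is not convex. It follows that neither surface has an unlinked factorization.
\end{example}

\begin{example}
The description by hypertrees cannot be extended to all non-planar hypergraphs. Take three hyperedges, each containing the same three vertices, so that the associated bipartite graph is $K_{3,3}$. The hypertrees are the six vectors in $\N^3$ with coordinate sum $2$. Suppose that this set were isomorphic to the support of an $L$-space. By Proposition \ref{pro:facts}(b), there would be $a,b\in\Z/6\Z$ for which $0$, $a$, $b$, $2a$, $a+b$, $2b$ are distinct. Then $0$, $2a$, $2b$ would be the three even classes. So $a$, $b$, and $a+b$ would all be odd, which is impossible.
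\end{example}

\end{document}
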